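\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sym{{\mathbf S}}
\def\M{\mathrm{M}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\I{\mathrm{Id}}
\def\fchar{\mathrm{char}}
\def\spp{\mathfrak{sp}}
\def\sll{\mathfrak{sl}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\p{{\mathfrak p}}
\def\G{{\mathfrak G}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians]
{Affine groups, $2$-adic representations and hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
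\maketitle

\section{Introduction}
Fix a field $K$ whose characteristic is not $2$ and a polynomial
$f(x)\in K[x]$ of degree $n\ge5$ with distinct roots. The Galois
group $\Gal(f)$ describes the Galois action on the points of order
$2$ of the jacobian $J(C_f)$ of the curve
$$C_f:y^2=f(x).$$
Zarhin \cite{Z} showed that this finite group can determine the
$\ell$-adic Lie algebras of $J(C_f)$. If $n\ge9$ and $\Gal(f)$
contains the alternating group $\A_n$, or a suitable Mathieu or
projective linear group, then the $2$-adic Galois image contains an
open subgroup of the symplectic group. Over a number field the same
follows for every $\ell$. We give a short proof of his main theorems
that treats the three kinds of groups together.

The starting point is that each of these groups contains a group of
affine transformations $U\rtimes S$ in odd characteristic, and that
every nontrivial character of the translation group $U$ occurs exactly
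once in the $2$-torsion. Having odd order, $U$ lifts to the $2$-adic
image and grades its Lie algebra. A quaternion subgroup of $S$ shows
that the symplectic part of the image is infinite. One commutator
formula in the graded Lie algebra then yields an operator of rank one,
and with it the whole symplectic Lie algebra.

The proof in \cite{Z} identifies the Tate module as a representation
of least dimension of a simple Lie algebra. It rests on the Feit--Tits
theorem \cite{FT}, on the small projective representations of each
finite group in characteristics $0$ and $2$, and on the tables of
simple Lie algebras, with a separate argument for $\mathrm{E}_7$. For
jacobians of dimension $\ge5$ we need none of these. In dimension
$\le4$ we use the list of representations of degree $\le8$ of simple
Lie algebras. Two classical theorems, of Cooperstein and Wagner, serve
only to recognize the action of a subgroup that is given merely up to
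isomorphism. Another proof for $\Gal(f)=\Sym_n$ was found by Yelton
\cite{Yelton} (see also \cite{LSTX}). It classifies the possible
images modulo $4$ and $8$ and gives an explicit congruence level,
which our method does not. It depends on transpositions and does not
cover $\A_n$ or the other groups.

Several ingredients are borrowed. From Zarhin \cite{ZTexel}, \cite{Z}
we take very simple modules, the Clifford-type method of recognizing
them, Corollary \ref{lift}, the use of Minkowski's lemma, and the plan
for passing from $2$ to $\ell$. He also lifts a subgroup of odd order
when excluding $\mathrm{E}_7$. Counting the characters of $U$ is the
method of Landazuri and Seitz \cite{LS}. Lemma \ref{rankone} is a
known recognition criterion of the kind due to Kostant and Gabber; see
\cite[Ch.~1]{Katz}, where Lie algebras are also decomposed under
operators that normalize them. Whatever we need from these sources is
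proved below. We know of no earlier source for Theorem \ref{graded},
which is the main step.

\section{Tate modules and their Lie algebras}
Let $X$ be an abelian variety over $K$ with a polarization $\lambda$
over $K$, and put $d=2\dim(X)$. We denote by $\End(X)$ the ring of
endomorphisms of $X$ over an algebraic closure of $K$. For a prime
$\ell\ne\fchar(K)$, the Tate module $T_\ell(X)$ is a lattice in the
$d$-dimensional $\Q_\ell$-space $V_\ell(X)$, and $\lambda$ defines on
it a non-degenerate alternating form $e_\lambda$ \cite{Mumford}. Let
$G_{\ell,X}\subset\Aut(T_\ell(X))$ be the image of the absolute Galois
group of $K$, and let $\g_{\ell,X}$ be the Lie algebra of this compact
$\ell$-adic Lie group. The image of $G_{2,X}$ in the automorphism
group of $X_2=T_2(X)/2T_2(X)$ is denoted by $\tilde G_{2,X}$.

The Galois group multiplies $e_\lambda$ by the cyclotomic character.
Hence
$$\g_{\ell,X}\subset\Q_\ell\I\oplus\spp(V_\ell(X),e_\lambda),$$
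and $\g_{\ell,X}$ lies in the second summand exactly when that
character has finite image. So $\g_{\ell,X}$ is determined as soon as
it is known to contain $\spp(V_\ell(X),e_\lambda)$.

\begin{thm}\label{main}
Let $\fchar(K)\ne2$ and let $f\in K[x]$ be separable of degree
$n\ge9$. Suppose that $\Gal(f)$ has a subgroup $\Gamma$ of one of the
following kinds:
\begin{enumerate}
\item[(i)] $\Gamma=\A_n$;
\item[(ii)] $n=11$ or $12$, and $\Gamma$ is isomorphic to the Mathieu
group $\M_{11}$ (this covers $\Gal(f)=\M_{12}$);
\item[(iii)] $n=\frac{q^m-1}{q-1}$ and $\Gamma\cong\PSL_m(\F_q)$,
with $q$ an odd prime power and $m\ge3$.
\end{enumerate}
Put $X=J(C_f)$. Then $G_{2,X}$ contains an open subgroup of
$\Aut(T_2(X),e_\lambda)$, and $\End(X)=\Z$.
\end{thm}

\begin{thm}\label{mainAV}
The same two conclusions hold for every abelian variety $X$ over a
field of characteristic $\ne2$ such that $d\ge8$ and $\tilde G_{2,X}$
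has a subgroup isomorphic to $\A_{d+1}$.
\end{thm}

\begin{thm}\label{mainall}
Let $K$ be finitely generated over its prime field. Suppose either
that $X$ is as in Theorem \ref{main} or \ref{mainAV}, or that
$\fchar(K)=0$ and $X=J(C_f)$ with $5\le n\le8$ and
$\Gal(f)\supset\A_n$. Then
$$\g_{\ell,X}=\Q_\ell\I\oplus\spp(V_\ell(X),e_\lambda)$$
for every prime $\ell\ne\fchar(K)$.
\end{thm}

Theorem \ref{main} is Theorem 2.4 of \cite{Z}, without the restriction
$(q,m)\ne(3,4)$ made there. Theorem \ref{mainAV} gives Theorem 2.2 of
\cite{Z}, and Theorem \ref{mainall} contains Theorems 2.3, 2.5 and
2.6. The proofs are completed in Section \ref{proofs}.

\section{Group theory}

\begin{lem}\label{sylow}
Let $G$ be a profinite group, $H$ an open normal pro-$2$-subgroup, and
$U$ a $p$-subgroup of $G/H$ with $p$ odd. Then $U$ lifts
isomorphically to a subgroup $U'\subset G$ whose normalizer maps onto
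the normalizer of $U$.
\end{lem}

\begin{proof}
This is the Frattini argument. A Sylow $p$-subgroup $U'$ of the
preimage of $U$ maps isomorphically onto $U$. If the image of $g\in G$
normalizes $U$, then $gU'g^{-1}$ is another Sylow subgroup of $HU'$.
Hence $hg$ normalizes $U'$ for some $h\in H$.
\end{proof}

\begin{defn}
Let $q$ be odd and let $U$ be an $\F_q$-vector space of finite
dimension $\ge2$. We call $U\rtimes S$ a {\sl special affine group}
if either $S=\SL(U)$, or $U=\F_3^2$ and $S$ is the quaternion subgroup
$Q_8$ of $\SL_2(\F_3)$.
\end{defn}

A nontrivial additive character of $\F_q$ identifies the dual space
$U^*$ with the character group of $U$, compatibly with $S$. We write
all character groups additively.

\begin{lem}\label{affine}
Let $U\rtimes S$ be a special affine group.
\begin{enumerate}
\item[(i)] For linearly independent $\chi,\psi\in U^*$ there is
$s\in S$ with $s\chi=\psi$ and $s\psi=-\chi$. In particular, $S$ is
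transitive on $U^*\setminus\{0\}$.
\item[(ii)] $S$ has a subgroup isomorphic to $Q_8$ whose central
involution sends some $\chi\ne0$ to $-\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S=\SL(U)$, both assertions can be checked in the group
$\SL_2(\F_q)$ acting on a plane in $U^*$ and fixing a complement.
There (i) is clear, and $Q_8$ is generated by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\alpha&\beta\\
\beta&-\alpha\end{smallmatrix}\right)$ with $\alpha^2+\beta^2=-1$.

If $S=Q_8$, its only involution is $-1$. So it acts freely, hence
transitively, on the eight non-zero vectors of $U^*$. The element $s$
with $s\chi=\psi$ is not $\pm1$, and therefore $s^2=-1$.
\end{proof}

\begin{rem}\label{examples}
The group $\F_3^2\rtimes Q_8$ acts on the nine points of $\F_3^2$ by
even permutations, so it lies in $\A_n$ for $n\ge9$. It is also the
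two-point stabilizer $\M_9$ in $\M_{11}$ \cite[\S5.3]{Wilson}. The
matrices $\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$
with $\det A=1$ embed $\F_q^{m-1}\rtimes\SL_{m-1}(\F_q)$ in
$\PSL_m(\F_q)$.
\end{rem}

\section{Very simple modules}
Following \cite{ZTexel}, we call a representation $V$ of a group {\sl
very simple} if the only unital subalgebras of $\End(V)$ normalized by
the group are the scalars and $\End(V)$.

\begin{defn}\label{adm}
Let $V$ be a finite-dimensional $\F_2$-space, $\Gamma\subset\Aut(V)$ a
non-abelian simple group, and $U\ne\{1\}$ an abelian subgroup of odd
order in $\Gamma$. The triple $(\Gamma,U,V)$ is {\sl admissible} if:
\begin{enumerate}
\item[(a)] $\Gamma$ fixes no non-zero vector of $V$ or of its dual;
\item[(b)] the normalizer of $U$ in $\Gamma$ is transitive on the
nontrivial characters of $U$;
\item[(c)] $\dim(V/V^U)<2(|U|-1)$.
\end{enumerate}
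\end{defn}

\begin{thm}\label{very}
If $(\Gamma,U,V)$ is admissible, then $\dim(V/V^U)=|U|-1$ and $V$ is
very simple.
\end{thm}

\begin{proof}
Let $Y$ be a $\Gamma$-module over $\F_2$ or $\bar\F_2$. By (b), all
nontrivial characters of $U$ occur in it (over $\bar\F_2$) with the
same multiplicity
$$\mu(Y)=\dim(Y/Y^U)/(|U|-1).$$
The integer $\mu$ is additive in exact sequences. Since $\Gamma$ is
simple, $\mu(Y)\ge1$ unless $\Gamma$ acts trivially on $Y$. Thus (c)
says that $\mu(V)=1$.

{\bf Step 1}. $V$ is absolutely simple. Indeed, by (a), a proper
non-zero submodule of $V\otimes\bar\F_2$ and its quotient would both
have $\mu\ge1$.

{\bf Step 2}. Let $R\subset\End(V)$ be a unital subalgebra normalized
by $\Gamma$. Then $\mathrm{rad}(R)V$ is a proper $\Gamma$-submodule,
hence zero, so $R$ is semisimple. The group $\Gamma$ permutes
transitively the $R$-isotypic components $V_i$ ($i\in I$) of $V$. Let
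$t$ be their common dimension. Each $U$-orbit in $I$ contributes at
most $t$ to $\dim V^U$, so
$$1=\mu(V)\ge t\,\mu(\F_2^I).$$
If $|I|>1$, then $t=1$ and $\Gamma$ fixes the sum of the non-zero
vectors of the lines $V_i$, contrary to (a). Hence $R$ is a simple
algebra.

{\bf Step 3}. The center of $R$ is a finite field. Its automorphism
group is cyclic, so $\Gamma$ centralizes it, and it equals $\F_2$ by
Step 1. Thus $V=Y\otimes Z$ with $R=\End(Y)\otimes1$. By the
Skolem--Noether theorem each $\gamma\in\Gamma$ has the form
$\gamma_Y\otimes\gamma_Z$, uniquely because $\F_2^*=\{1\}$. So $Y$ and
$Z$ are $\Gamma$-modules, and they are simple because $V$ is.

Suppose that both have dimension $>1$. Then both are nontrivial, and
$\dim Y\ge3$ since $\GL_2(\F_2)$ is solvable. Fix a character
$\chi\ne0$. For every character $\psi\ne\chi$ in $Y$, the character
$\chi-\psi$ occurs in $Z$. Hence
$$\mu(V)\ge\dim Y-\mu(Y)\ge\tfrac12\dim Y>1,$$
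a contradiction. So $R=\F_2$ or $R=\End(V)$.
\end{proof}

\begin{cor}\label{lift}
Let $T$ be a free $\Z_2$-module of finite rank and $G\subset\Aut(T)$ a
subgroup with image $\Gamma$ in $\Aut(T/2T)$. If $(\Gamma,U,T/2T)$ is
admissible, then the $G$-module $T\otimes\Q_2$ is very simple.
\end{cor}

\begin{proof}
Let $R\subset\End(T\otimes\Q_2)$ be a unital subalgebra normalized by
$G$. Then $R\cap\End(T)$ is a direct summand of the $\Z_2$-module
$\End(T)$. Its reduction is a unital subalgebra of $\End(T/2T)$ of
dimension $\dim R$, normalized by $\Gamma$.
\end{proof}

\begin{rem}\label{heart}
For a set $B$ with $n\ge5$ elements, let $Q_B$ be the $\F_2$-space of
subsets of even size, taken modulo complementation if $n$ is even. It
is a faithful $\Sym_n$-module, and the parity of intersections makes
it self-dual.

A transitive non-abelian simple group $\Gamma\subset\Sym_n$ satisfies
(a) on $Q_B$. Indeed, $\Gamma$ has no subgroup of index $2$, so a
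subset preserved up to complementation is preserved, and is therefore
empty or $B$. If a group $U$ of odd order acts regularly on a subset
of $B$ and fixes the other points, then $\dim(Q_B/Q_B^U)=|U|-1$,
because $Q_B$ differs from $\F_2^B$ only by trivial composition
factors.
\end{rem}

\section{Symplectic Lie algebras}
In this section $W\ne0$ is a finite-dimensional space with a
non-degenerate alternating form $\la\ ,\ \ra$ over an algebraically
closed field $F$ of characteristic $0$. We identify $\spp(W)$ with the
symmetric square of $W$ by the rule
$$(a\cdot b)(v)=\la v,a\ra b+\la v,b\ra a.$$
Then $[x,a\cdot b]=(xa)\cdot b+a\cdot(xb)$ for $x\in\spp(W)$. A Lie
subalgebra $\g\subset\spp(W)$ that acts irreducibly on $W$ is
semisimple. Consequently the trace form of $W$ is non-degenerate on
$\g$, and $\g$ contains the nilpotent part of each of its elements
\cite[\S\S6.2, 6.4, 19.1]{Humphreys}.

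\begin{lem}\label{rankone}
Let $\g\subset\spp(W)$ be irreducible. If $\g$ contains $a\cdot a$
with $a\ne0$, or $a\cdot b$ with $\la a,b\ra\ne0$, then $\g=\spp(W)$.
\end{lem}

\begin{proof}
In the first case the trace $2\la xa,a\ra$ of $x\circ(a\cdot a)$ is
non-zero for some $x\in\g$. Since $[x,a\cdot a]=2(xa)\cdot a$, we are
reduced to the second case.

So let $h=a\cdot b\in\g$ with $\la a,b\ra=1$. If $\dim W=2$, the claim
follows from semisimplicity. Otherwise $h$ has eigenvalues $1,0,-1$
with eigenspaces $Fa$, $W'=\{a,b\}^\perp$ and $Fb$. Let $\g^{(i)}$ be
the $i$-eigenspace of $\mathrm{ad}(h)$ in $\g$; then
$\g^{(1)}\subset a\cdot W'$. The line $Fb$ is stable under $\g^{(i)}$
for $i\le0$. By irreducibility and the Poincar\'e--Birkhoff--Witt
theorem, $W$ is generated from $b$ by $\g^{(1)}\oplus\g^{(2)}$, whence
$W'=\g^{(1)}b$. As $(a\cdot v)(b)=-v$ for $v\in W'$, we get
$a\cdot W'\subset\g$. Symmetrically, $b\cdot W'\subset\g$. The
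brackets
$$[a\cdot v,a\cdot w]=\la w,v\ra\,a\cdot a,\qquad
[b\cdot v,b\cdot w]=\la w,v\ra\,b\cdot b,$$
$$[a\cdot v,b\cdot w]=\la w,v\ra h-v\cdot w\qquad(v,w\in W')$$
supply the rest of $\spp(W)$.
\end{proof}

\begin{thm}\label{graded}
Let $U\rtimes S$ be a special affine group. Let $N\subset\Sp(W)$
contain $U$ as a normal subgroup, in such a way that each $s\in S$
acts on $U$ as conjugation by some $\tilde s\in N$. Suppose that the
eigenspaces $W_\chi$ of $U$ satisfy
$$W_0\ne0,\qquad\dim W_\chi=1\quad\text{for all }\chi\ne0.$$
Then the only irreducible Lie subalgebra $\g\subset\spp(W)$ normalized
by $N$ is $\spp(W)$.
\end{thm}

\begin{proof}
Decompose $\g=\bigoplus\g_\chi$ under $U$, so that
$\g_\chi W_\psi\subset W_{\chi+\psi}$. The form pairs $W_\chi$
perfectly with $W_{-\chi}$ and trivially with the other eigenspaces.
For $\chi\ne0$ put
$$M_\chi=\g_\chi W_{-\chi}\subset W_0.$$
This subspace is $\g_0$-stable, and $\tilde sM_\chi=M_{s\chi}$. Every
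$M_\chi$ is non-zero. Otherwise all of them would vanish, by
transitivity, and $\bigoplus_{\chi\ne0}W_\chi$ would be a proper
non-zero $\g$-submodule.

{\bf Step 1}. Let $a\in M_\chi$ and $b\in M_{-\chi}$. Choose
$w_\pm\in W_{\pm\chi}$ with $\la w_+,w_-\ra=1$, and write $a=xw_-$ and
$b=yw_+$ with $x\in\g_\chi$, $y\in\g_{-\chi}$. For $v\in W_0$, pairing
$xv$ with $w_-$ and $yv$ with $w_+$ gives
\begin{equation}\label{action}
xv=-\la v,a\ra w_+,\qquad yv=\la v,b\ra w_-.
\end{equation}
Therefore the element $[x,y]$ of $\g_0$ acts on $W_0$ as $a\cdot b$.
In particular,
\begin{equation}\label{key}
\la v,a\ra b+\la v,b\ra a\in M_\psi
\qquad\text{for all }\psi\ne0,\ v\in M_\psi.
\end{equation}

{\bf Step 2}. Suppose that some $M_\chi\cap M_{-\chi}$ contains a
vector $a\ne0$, and take $b=a$. Then $[x,y]$ acts on $W_0$ as the
nilpotent operator $a\cdot a$, and on each line $W_\psi$ ($\psi\ne0$)
as a scalar. Its nilpotent part $a\cdot a$ lies in $\g$, and Lemma
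\ref{rankone} finishes the proof. It remains to refute the assumption
that $M_\chi\cap M_{-\chi}=0$ for all $\chi\ne0$.

{\bf Step 3}. Under this assumption, \eqref{key} with $\psi=\chi$ and
$b\ne0$ shows that every $M_\chi$ is totally isotropic. Returning to
an arbitrary $\psi$ and pairing \eqref{key} with $v$, we obtain
$$\la v,a\ra\la v,b\ra=0\qquad
(v\in M_\psi,\ a\in M_\chi,\ b\in M_{-\chi}).$$
Let $\chi$ and $\psi$ be linearly independent, and suppose that
$\la v,b\ra\ne0$ for some $v\in M_\psi$, $b\in M_{-\chi}$. Then
$\la v,a\ra=0$ for all $a\in M_\chi$, and \eqref{key} gives
$M_\chi\subset M_\psi$. Applying $\tilde s$ with $s$ as in Lemma
\ref{affine}(i), we get $M_\psi\subset M_{-\chi}$. So
$0\ne M_\chi\subset M_{-\chi}$, against the assumption. Thus
$M_\psi\perp M_{-\chi}$. Replacing $\chi$ by $-\chi$ and using
\eqref{action}, we conclude that
$$\g_\chi M_\psi=0\qquad\text{whenever }\chi\notin\F_q\psi.$$

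{\bf Step 4}. Fix $\psi\ne0$ and put
$\p=\bigoplus_{\chi\notin\F_q\psi}\g_\chi$. The remaining summands
$\g_\phi$ satisfy $[\g_\phi,\p]\subset\p$, so the common kernel of the
elements of $\p$ is a $\g$-submodule of $W$. It contains $M_\psi$,
hence equals $W$. Then $M_\chi=0$ for $\chi\notin\F_q\psi$, a
contradiction.
\end{proof}

\section{$2$-adic representations}

\begin{thm}\label{open}
Let $T$ be a free $\Z_2$-module of rank $d$ with an alternating form
$e$ that is non-degenerate over $\Q_2$. Let $G\subset\Aut(T,e)$ be a
closed subgroup with image $\Gamma$ in $\Aut(V)$, where $V=T/2T$.
Suppose that $(\Gamma,U,V)$ is admissible.
\begin{enumerate}
\item[(i)] If $\Gamma$ contains a special affine group $U\rtimes S$,
then $G$ is infinite.
\item[(ii)] If moreover $d\ge|U|$, then $G$ is open in $\Aut(T,e)$.
\item[(iii)] If $G$ is infinite, $d\in\{4,6,8\}$ and $\Gamma$ has a
subgroup isomorphic to $\A_{d+1}$, then $G$ is open in $\Aut(T,e)$.
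\end{enumerate}
\end{thm}

\begin{proof}
Put $W=T\otimes\bar\Q_2$ and
$\g=\mathrm{Lie}(G)\otimes\bar\Q_2\subset\spp(W)$. The group $G$ is
open exactly when $\g=\spp(W)$.

{\bf Step 1}. If $G$ is infinite, then $\g$ is irreducible. Indeed,
$\mathrm{Lie}(G)$ is then a non-zero space of traceless operators
normalized by $G$. By Corollary \ref{lift}, the unital algebra it
generates is $\End(T\otimes\Q_2)$.

{\bf Step 2}. Suppose that $U\rtimes S\subset\Gamma$ is special
affine. Lift $U$ to $G$ by Lemma \ref{sylow}, keeping its name, and
let $N$ be its normalizer in $G$. Every element of $S$ lifts to $N$.
Averaging over $U$ is a projector of $T$, so Theorem \ref{very} gives
$$\dim W_0=\dim V^U=d-(|U|-1).$$
Since $N$ permutes the $W_\chi$ with $\chi\ne0$ transitively, each of
them is a line.

{\bf Step 3}. Proof of (i) and (ii). Suppose that $G$ is finite, and
let $H$ be the kernel of $G\to\Gamma$. For $h\in H$, the element $h^2$
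has finite order and is congruent to $1$ modulo $4$, so $h^2=1$ by
Minkowski's lemma. Thus $H$ is commutative. By Corollary \ref{lift}
the algebra it spans consists of scalars, so $H\subset\{\pm1\}$.

Lift the standard generators of the group $Q_8$ of Lemma
\ref{affine}(ii) to $i,j\in N$. Then $i^2=\pm j^2$ and
$jij^{-1}=\pm i^{-1}$. So $j$ both centralizes and inverts $z=i^2$,
whence $z^2=1$. On the other hand, $zW_\chi=W_{-\chi}$ for some
$\chi\ne0$. For $0\ne w\in W_\chi$ we get
$$0\ne e(w,zw)=e(zw,z^2w)=-e(w,zw),$$
which is absurd. This proves (i). If $d\ge|U|$, then $W_0\ne0$, and
(ii) follows from Step 1 and Theorem \ref{graded}.

{\bf Step 4}. Proof of (iii). We recall the nontrivial irreducible
representations of degree $\le8$ of simple Lie algebras of rank
$\ge2$ (Weyl's dimension formula; see \cite[Ch.~VIII]{Bourbaki}). Up
to automorphisms they are the standard representations of the
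classical algebras, those of degrees $6$ and $8$ of $\sll_3$, the spin
representation of $\mathfrak{so}_7$, and that of degree $7$ of
$\mathrm{G}_2$. Only the standard representations of symplectic
algebras are symplectic. The only self-dual one of degree $\le4$ is
that of $\spp_4$, and its tensor product with the standard
representation of $\sll_2$ is orthogonal.

Suppose that $\g\ne\spp(W)$. By Step 1, $W$ is a tensor product of
self-dual irreducible representations of the simple ideals of $\g$.
The list shows that $\g\cong\sll_2^{\,r}$ with $r\le3$. If $d=4$ then
$r=1$, since a tensor product of two symplectic planes is orthogonal.
The closed subgroup $G'\subset G$ that preserves every simple ideal is
normal with solvable quotient, so it maps onto $\Gamma$. By Lemma
\ref{sylow}, a $5$-cycle of $\A_{d+1}$ lifts to an element $u\in G'$
of order $5$.

We claim that $u$ centralizes $\g$. If $d=4$, this holds because
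$\dim\mathrm{Lie}(G)=3$, whereas a primitive fifth root of unity has
degree $4$ over $\Q_2$. If $d\ge6$, the $5$-cycle is conjugate to its
square in $\A_7$, so $u$ is conjugate to $u^2$ in $G'$ by Lemma
\ref{sylow}. The set $\{1,\zeta,\zeta^{-1}\}$ of eigenvalues of $u$ on
each ideal $\sll_2$ is then stable under squaring, and $\zeta^5=1$
forces $\zeta=1$. This proves the claim. By Schur's lemma $u=\pm1$, a
contradiction.
\end{proof}

\section{Proof of main results}\label{proofs}
Given a non-abelian simple subgroup $\Gamma\subset\tilde G_{2,X}$, let
$G$ be the group of those elements of $G_{2,X}$ that preserve
$e_\lambda$ and reduce into $\Gamma$. It is closed, with Lie algebra
$\g_{2,X}\cap\spp(V_2(X),e_\lambda)$. It maps onto $\Gamma$, because
$\Gamma$ is perfect and commutators of similitudes preserve
$e_\lambda$.

For Theorems \ref{main} and \ref{mainAV} it suffices to show that $G$
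is open in $\Aut(T_2(X),e_\lambda)$. Indeed, $\End(X)\otimes\Q_2$
embeds in the centralizer of $\g_{2,X}$ in $\End(V_2(X))$, and this
centralizer then consists of scalars. We apply Theorem \ref{open} to
$V=X_2$ and the special affine groups of Remark \ref{examples}.
Condition (b) of Definition \ref{adm} holds by Lemma \ref{affine}(i).

\begin{proof}[Proof of Theorem \ref{main}]
The standard description of the $2$-torsion gives $X_2\cong Q_B$ and
$\tilde G_{2,X}\cong\Gal(f)$, where $B$ is the set of roots of $f$
(see, e.g., \cite[\S5]{ZTexel}).

(i) Here $U=\F_3^2$ acts regularly on nine roots and fixes the others,
so (a) and (c) hold by Remark \ref{heart}. If $n\ge11$, then $d\ge10$
and Theorem \ref{open}(ii) applies. If $n=9$ or $10$, then $d=8$ and
parts (i) and (iii) apply.

(ii) Here $|U|=9$ and $d=10$, so $|U|\le d<2(|U|-1)$, which gives (c).
An element of order $11$ acts irreducibly on $V$, since $2$ has order
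$10$ modulo $11$. This gives (a), and Theorem \ref{open}(ii) applies.

(iii) Here $|U|=q^{m-1}$, and (c) follows from
$$|U|\le n-2\le d\le n-1=\frac{q}{q-1}\,(|U|-1)<2(|U|-1).$$
For odd $q$ and $m\ge3$, every proper subgroup of $\PSL_m(\F_q)$ has
index at least $\frac{q^m-1}{q-1}$ (\cite{Cooperstein}; see
\cite[Th.~5.2.2]{KL}). So $\Gamma$ is transitive on $B$, and (a) holds
by Remark \ref{heart}. Theorem \ref{open}(ii) applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainAV}]
Take $\Gamma\cong\A_{d+1}$ and $U=\F_3^2$. If $d=8$, the eight
nontrivial characters of $U$ all occur in $V\otimes\bar\F_2$ and
exhaust it. This gives (a) and (c), so parts (i) and (iii) of Theorem
\ref{open} apply.

Let $d\ge10$ and $n=d+1$. Wagner's theorem (\cite{Wagner}; see
\cite[Prop.~5.3.5]{KL}) says that for $n\ge10$ the only nontrivial
simple $\F_2[\A_n]$-module of dimension $<n$ is $Q_B$, where $|B|=n$.
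Since $\Gamma$ is not a $2$-group, $V$ has a nontrivial composition
factor. As $\dim Q_B=d$, we get $V\cong Q_B$, and we conclude as in
case (i) above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainall}]
As in \cite{Z}, we use the theorem of Faltings \cite{Faltings} and
Zarhin \cite{Zp}: over a finitely generated field $K$ of
characteristic $\ne2,\ell$, the Galois module $V_\ell(X)$ is
semisimple, and its commutant is $\End_K(X)\otimes\Q_\ell$. Over such
a field the cyclotomic characters have infinite image.

{\bf Step 1}. The conclusions of Theorem \ref{main} also hold when
$\fchar(K)=0$ and $5\le n\le8$. Take $\Gamma=\A_n$ and let $U$ be
generated by the cycle $(123)$, which $(12)(45)$ inverts. By Remark
\ref{heart}, $(\Gamma,U,X_2)$ is admissible. If $G$ were finite, then
$\g_{2,X}$ would have dimension $\le1$. It would generate a
commutative algebra normalized by $G$, and so consist of scalars by
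Corollary \ref{lift}. By Faltings' theorem over a finite extension of
$K$, the ring $\End(X)$ would have rank $d^2$. But the endomorphism
ring of a complex torus of dimension $d/2$ has rank at most $d^2/2$.
So $G$ is infinite, and Theorem \ref{open}(iii) applies.

{\bf Step 2}. For $r\in\{2,\ell\}$ let $\G_r\subset\GSp(V_r(X))$ be
the Zariski closure of $G_{r,X}$. A finite extension of $K$ does not
change the Lie algebras, so we may assume that both groups are
connected. We already know that $\G_2=\GSp(V_2(X))$.

The two groups have the same rank \cite{ZInv}, \cite{SerreRibet}. We
recall Serre's argument. Extend $X$ to an abelian scheme over a normal
scheme of finite type over $\Z[1/2\ell]$ with function field $K$. The
Frobenius elements at closed points are dense in $G_{r,X}$, by
Chebotarev's theorem \cite[Th.~7]{SerreZeta}. By Weil, their
characteristic polynomials have integer coefficients independent of
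$r$. Hence the dimension of the image of $\G_r$ under the
characteristic polynomial map does not depend on $r$. This dimension
is the rank of $\G_r$, because a maximal torus has the same image and
maps onto it with finite fibres.

{\bf Step 3}. Thus $\G_\ell$ contains a maximal torus of
$\GSp(V_\ell(X))$. Over $\bar\Q_\ell$ its Lie algebra is
$\bar\Q_\ell\I\oplus\h$, where $\h\subset\spp$ contains a Cartan
subalgebra of $\spp$, and hence an element $a\cdot b$ with
$e_\lambda(a,b)=1$. Since $\End(X)=\Z$ and $\G_\ell$ is connected, the
theorem of Faltings and Zarhin shows that $\h$ is irreducible. By
Lemma \ref{rankone}, $\G_\ell=\GSp(V_\ell(X))$.

Every open subgroup of $G_{\ell,X}$ is therefore Zariski dense in
$\GSp(V_\ell(X))$. It follows that $\g_{\ell,X}$ is a non-central
ideal of $\Q_\ell\I\oplus\spp(V_\ell(X),e_\lambda)$, so it contains
the second summand. It is strictly larger than that summand, because
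the cyclotomic character has infinite image.
\end{proof}

\begin{rem}
The results of \cite[\S\S8--9]{Z} on Tate and Hodge classes of powers
of $J(C_f)$ are deduced there from the equality in Theorem
\ref{mainall} by symplectic invariant theory. Those deductions need no
change.
\end{rem}

\end{document}
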